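\documentclass[11pt]{amsart}

\usepackage{amssymb, amsthm, enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\cst}{$\mathrm{C}^*$}
\newcommand{\czero}{\mathrm{C}_0}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\rG}{\rtimes_{\alpha,r}G}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Her}{Her}
\DeclareMathOperator{\Ideal}{Ideal}

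\begin{document}

\title[Pure infiniteness without the ideal property]{Purely infinite partial crossed products without the ideal property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $(\cA,G,\alpha)$ be an exact and residually aperiodic partial dynamical system. Giordano and Sierakowski proved, for $\cA$ with the ideal property, that $\cA\rG$ is purely infinite exactly when the positive elements of $\cA$ are properly infinite in it. We prove the same equivalence, with no restriction on the ideal lattice, whenever $\cA$ has finite nuclear dimension or is $\cZ$-stable. It is in fact enough that each nonzero quotient of $\cA$ by an invariant ideal contains one nonzero hereditary subalgebra which is of either kind or has topological dimension zero. As an application, the criterion for pure infiniteness in terms of paradoxical sets extends from totally disconnected spaces to second countable spaces of finite dimension.
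\end{abstract}

\maketitle

\section{Introduction}

Crossed products are a main source of purely infinite \cst-algebras, and one would like to recognise pure infiniteness by looking only at the coefficient algebra. If $\cA\rG$ is purely infinite, then every positive element of $\cA$ is properly infinite in $\cA\rG$. The problem is to decide when this necessary condition is sufficient.

For exact actions satisfying a residual freeness condition, sufficiency was proved by R{\o}rdam and Sierakowski \cite{RS}, and for partial actions by Giordano and Sierakowski \cite[Theorem 4.2]{GS}. Both assume that $\cA$ has the {\em ideal property} (projections separate ideals), which for $\cA=\czero(X)$ means that $X$ is totally disconnected. The criterion has since been extended to Fell bundles, \'etale groupoids and inverse semigroup actions \cite{KSz, BL, Ma, KM, KMP}. The most general versions, due to Kwa\'sniewski and Meyer \cite{KM} and to Kwa\'sniewski, Meyer and Prasad \cite{KMP}, require that the invariant ideals be finite in number or separated by projections. Their hypotheses force the ideal property on the crossed product. Kirchberg and Sierakowski \cite{KS1, KS2} allow any ideal lattice, but assume a joint condition on pairs of elements in place of proper infiniteness of single elements. Work of Blanchard and Kirchberg \cite{BK} applies when the primitive ideal space of the crossed product is Hausdorff and finite-dimensional.

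\medskip

In this paper we prove the criterion for large classes of coefficient algebras and arbitrary ideal lattices. The difficulty is one of gluing. Given a positive element $b$ of the crossed product, aperiodicity yields properly infinite elements $a_1,\dots,a_n\in\cA$ which are Cuntz below $b$ and together generate most of the ideal of $b$. This places $a_1\oplus\dots\oplus a_n$ only below $n$ copies of $b$. Gluing is not a formality: by a recent theorem of Ravnanger, R{\o}rdam and Toyota \cite{RRT}, a unital $\mathrm{C}([0,1])$-algebra with properly infinite fibres need not be properly infinite. Nor does the theorem of \cite{OA} on weakly purely infinite exact algebras apply as it stands, since $n$ has no a priori bound and the crossed product need not be an exact \cst-algebra. Notation and standard facts are collected in Section \ref{sec2}.

\medskip

In Section \ref{sec3} we introduce a {\em general position property} for hereditary subalgebras of $\cA$ (Definition \ref{defgp}). It follows from finite nuclear dimension, from $\cZ$-stability, and from each of the hypotheses on invariant ideals in \cite{GS, KM} (Proposition \ref{classes}, proved in Appendix \ref{app}). We use it in Theorem \ref{separation} to make two hereditary subalgebras almost orthogonal, across a given homogeneous element, while each stays nonzero on a prescribed compact part of the spectrum of the crossed product.

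Two ideas used here come from the proof in \cite{OA} that pure infiniteness implies strong pure infiniteness: to iterate a uniform strict contraction, and to obtain it from a perturbation which cannot be cancelled in any quotient of a compact family. That proof moves subalgebras along graphs of operators and needs infiniteness of the auxiliary elements so created. We have this information only inside $\cA$, which may be abelian, and we use instead the top of the spectrum of a perturbed element of $\cA$. Related general position arguments occur for marker sets \cite{Sza} and for disjoint multivalued sections of open maps \cite{GV}.

\medskip

Section \ref{sec4} contains the main result, Theorem \ref{main}. Assume that every nonzero quotient of $\cA$ by an invariant ideal has a nonzero hereditary subalgebra with the general position property. Then the following are equivalent:
\begin{enumerate}[(i)]
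\item every positive element of $\cA$ is properly infinite in $\cA\rG$,
\item $\cA\rG$ is purely infinite.
\end{enumerate}
Moreover, it suffices to test (i) on one such subalgebra in each quotient. In the second part of the section we treat $\cA=\czero(X)$. Theorem \ref{abelian} extends \cite[Theorem 4.4]{GS} to all second countable spaces that are countable unions of closed finite-dimensional sets, and so to all manifolds.

\medskip

Section \ref{sec5} gives examples. It also records the limit of our result: we neither prove nor disprove the equivalence of (i) and (ii) for completely arbitrary $\cA$.

\section{Definitions and notation}\label{sec2}

Let $G$ be a discrete group and let $\alpha=(\alpha_t\colon\cD_{t^{-1}}\to\cD_t)_{t\in G}$ be a partial action on a \cst-algebra $\cA$. We write $\cB=\cA\rG$ and $B_t=\cD_t\delta_t$, and we let $E\colon\cB\to\cA=B_e$ be the canonical faithful conditional expectation. Elements of the subspaces $B_t$ are called {\em homogeneous}. If $c$ is homogeneous, then $c\cA c^*$ and $c^*\cA c$ lie in $\cA$.

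Ideals are closed and two-sided. We write $\Ideal[S]$ for the ideal of $\cB$ generated by $S$, and $\langle S\rangle$ for the $G$-invariant ideal of $\cA$ generated by $S\subseteq\cA$. Every ideal of $\cB$ meets $\cA$ in an invariant ideal. If $\cI$ is invariant, then $\Ideal[\cI]=\cI\rG$. This ideal meets $\cA$ in $\cI$, it is mapped onto $\cI$ by $E$, and every approximate unit of $\cI$ is an approximate unit for it; see \cite[Appendix A]{GS}. A {\em hereditary subalgebra} is a hereditary sub-\cst-algebra of $\cA$, and $\Her(a)=\overline{a\cA a}$. A tilde denotes adjunction of a unit.

\begin{definition}
Let $(\cA,G,\alpha)$ be a partial dynamical system.
\begin{enumerate}[(i)]
\item The action is {\em exact} if, for each invariant ideal $\cI$, the kernel of $\cB\to(\cA/\cI)\rG$ is $\cI\rG$.
\item The action is {\em residually aperiodic} if
$$\inf\{\|x(a\delta_t)x\|: x\in L_+,\ \|x\|=1\}=0$$
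for each invariant ideal $\cI$, each $t\neq e$, each $a\in\cD_t/(\cD_t\cap\cI)$ and each nonzero hereditary subalgebra $L$ of $\cA/\cI$.
\end{enumerate}
\end{definition}

These are the assumptions on the action in \cite[Theorem 4.2]{GS}. Both pass to quotients by invariant ideals. For abelian $\cA$, (ii) is equivalent to residual topological freeness \cite[Proposition 3.10]{GS}. For an exact action,
\begin{equation}\label{inideal}
b\in\Ideal[E(b)],\qquad b\in\cB_+,
\end{equation}
because $b$ maps to zero in $(\cA/\langle E(b)\rangle)\rG$ by faithfulness of the expectation there.

We write $\precsim$ and $\sim$ for Cuntz subequivalence and equivalence in matrices over $\cB$. A positive element $a$ is {\em properly infinite} if $a\oplus a\precsim a$; it is convenient to allow $a=0$. We use the following facts.
\begin{enumerate}
\item[(C1)] If $a,b\geq0$ and $\|a-b\|<\eps$, then $(a-\eps)_+\precsim b$ \cite[Proposition 2.2]{Ror}.
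\item[(C2)] If $a$ is properly infinite and $b\geq 0$ lies in the ideal generated by $a$, then $b\precsim a$ \cite[Proposition 3.5]{KR}.
\item[(C3)] A \cst-algebra is purely infinite if and only if all its positive elements are properly infinite. An extension of a purely infinite algebra by a purely infinite algebra is purely infinite \cite[Theorems 4.16 and 4.19]{KR}.
\end{enumerate}
Recall also that if $b\geq0$ lies in the closure of a directed union of ideals, then each $(b-\eps)_+$ lies in one of them.

Let $\widehat\cB$ be the spectrum of $\cB$, and let $\fH_\sigma$ be the Hilbert space of $\sigma\in\widehat\cB$. Compact sets are not assumed to be Hausdorff. For a hereditary subalgebra $L$, let $\fH_\sigma(L)$ be the closed span of $\sigma(L)\fH_\sigma$, and let $P_\sigma(L)$ be the projection onto it. When $\sigma$ is fixed we often omit it from the action on vectors. We say that $L$ {\em covers} a set $K\subseteq\widehat\cB$ if $\sigma(L)\neq0$ for all $\sigma\in K$.
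\begin{enumerate}
\item[(S1)] For $b\in\cB$ and $\lambda>0$, the set $\{\sigma:\|\sigma(b)\|>\lambda\}$ is open and the set $\{\sigma:\|\sigma(b)\|\geq\lambda\}$ is compact \cite[3.3.2 and 3.3.7]{Dix}.
\item[(S2)] For $S\subseteq\cA$ we have $\sigma(\langle S\rangle)=0$ if and only if $\sigma(S)=0$. If $\cJ$ is invariant and $\sigma(\cJ)\neq0$, then, by irreducibility, $\sigma$ maps each approximate unit of $\cJ$ to a net converging strongly to $1$.
\item[(S3)] If $L$ covers a compact set $K$, then there are positive contractions $f,g\in L$ with $fg=g$ and $\|\sigma(g)\|=1$ for all $\sigma\in K$.
\end{enumerate}
For (S3), cover $K$ by finitely many sets $\{\sigma:\|\sigma(a_i)\|>1\}$ with $a_i\in L_+$, and apply functional calculus to $\sum_i a_i$. Finally, for $c\in\cB$ and hereditary subalgebras $L_1,L_2$, we put
\begin{align*}
N(L_1,c,L_2)&=\sup\{\|x_1cx_2\|:x_i\in L_i,\ \|x_i\|\leq1\}\\
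&=\sup_{\sigma\in\widehat\cB}\|P_\sigma(L_1)\sigma(c)P_\sigma(L_2)\|.
\end{align*}
This number does not increase when $L_1$ and $L_2$ are made smaller.

\section{Separation of hereditary subalgebras}\label{sec3}

We begin with the property that replaces the existence of projections.

\begin{definition}\label{defgp}
A hereditary subalgebra $H$ has the {\em general position property} if there are an integer $d\geq1$ and a constant $\kappa\in(0,1]$ such that the following holds. For all self-adjoint $x_1,\dots,x_d\in H$ and all positive contractions $f,g\in H$ with $fg=g$, there are self-adjoint contractions $y_1,\dots,y_d\in\Her(f)$ such that
$$\max_{1\leq i\leq d}\|\sigma(x_i+y_i)\|\geq\kappa\qquad\text{whenever }\sigma\in\widehat\cB\text{ and }\|\sigma(g)\|=1.$$
\end{definition}

Call an invariant ideal {\em compact} if, whenever it is contained in the closure of a directed union of invariant ideals, it is contained in one of them.

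\begin{proposition}\label{classes}
A hereditary subalgebra $H$ has the general position property in each of the following cases.
\begin{enumerate}[(a)]
\item $H$ has finite nuclear dimension.
\item $H$ is $\cZ$-stable.
\item For every $a\in H_+$, the ideal $\langle a\rangle$ is generated by compact invariant ideals.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app}. A projection generates a compact invariant ideal, and so does any ideal of $H$ with compact spectrum. Hence (c) holds if $H$ has topological dimension zero. It holds for $H=\cA$ if $\cA$ has the ideal property, if projections of $\cA$ separate the invariant ideals, or if there are only finitely many invariant ideals.

We need three elementary lemmas. For a hereditary subalgebra $L$ and a self-adjoint $s\in\widetilde\cA$, put
$$O(L,s)=\{\sigma\in\widehat\cB:\langle\sigma(s)\xi,\xi\rangle>0\text{ for some }\xi\in\fH_\sigma(L)\}.$$

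\begin{lemma}\label{positive}
The set $O(L,s)$ is open. For each compact $K\subseteq O(L,s)$ there is a hereditary subalgebra $L'\subseteq L$ which covers $K$ and satisfies $\langle\sigma(s)\xi,\xi\rangle\geq0$ for all $\sigma\in\widehat\cB$ and $\xi\in\fH_\sigma(L')$.
\end{lemma}

\begin{proof}
For $q\in L_+$ the set $O(\Her(q),s)=\{\sigma:\sigma((qsq)_+)\neq0\}$ is open. These sets form a directed family with union $O(L,s)$, so one of them contains $K$. For that $q$, put $w=(qsq)_+$ and $L'=\Her(qwq)$. The vectors $\xi=qw^{1/2}\zeta$, $\zeta\in\fH_\sigma$, are dense in $\fH_\sigma(L')$, and $\langle s\xi,\xi\rangle=\|w\zeta\|^2$. This is nonnegative, and it is positive for some $\zeta$ when $\sigma\in K$.
\end{proof}

The next lemma is a standard consequence of aperiodicity, cf.\ \cite{KS2, KM}.

\begin{lemma}\label{kishimoto}
Suppose that the action is residually aperiodic. Let $L$ be a hereditary subalgebra with $\sigma(L)\neq0$, let $c\in B_t$ with $t\neq e$, and let $\eps>0$. Then there is a hereditary subalgebra $L'\subseteq L$ with $\sigma(L')\neq0$ and $N(L',c,L')\leq\eps$.
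\end{lemma}

\begin{proof}
Put $\cJ=\cA\cap\ker\sigma$. Apply aperiodicity in $\cA/\cJ$ and lift. This gives a positive contraction $x\in L$ with $\|\sigma(x)\|=1$ such that $w=xcx$ satisfies $\|ww^*+\cJ\|^{1/2}<\eps/2$. So $\|(1-u)w\|<\eps/2$ for some positive contraction $u\in\cJ$. The element $z=x(1-u)$ then satisfies $zz^*\in L$, $\|\sigma(z)\|=1$ and $\|z^*cz\|<\eps/2$. Let $L'=\Her((zz^*-1/2)_+)$, so that $\sigma(L')\neq0$. For every $\pi\in\widehat\cB$, each unit vector of $\fH_\pi(L')$ has the form $\pi(z)\zeta$ with $\|\zeta\|^2\leq2$. Hence $N(L',c,L')\leq2\|z^*cz\|$.
\end{proof}

A {\em transport} is a $^*$-isomorphism $\varphi\colon C\to C'$ between hereditary subalgebras such that $\varphi(z)\sim z$ in $\cB$ for all $z\in C_+$. Compositions of transports, and restrictions to hereditary subalgebras, are transports. A transport maps $C\cap\ker\sigma$ onto $C'\cap\ker\sigma$, and therefore
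$$\|\sigma(\varphi(z))\|=\|\sigma(z)\|,\qquad z\in C,\ \sigma\in\widehat\cB.$$
If $v$ is homogeneous, then conjugation by its polar part is a transport $\varphi_v\colon\Her(v^*v)\to\Her(vv^*)$, determined by $\varphi_v(|v|z|v|)=vzv^*$.

\begin{lemma}\label{copies}
Suppose that the action is residually aperiodic. Let $H$ and $L$ be hereditary subalgebras with $\sigma(H)\neq0$ and $\sigma(L)\neq0$, and suppose that every positive element of $H$ is properly infinite in $\cB$. For every $n\geq0$ there are a hereditary subalgebra $C\subseteq H$ with $\sigma(C)\neq0$ and transports $\varphi_0,\dots,\varphi_n$ from $C$ onto mutually orthogonal hereditary subalgebras of $L$.
\end{lemma}

\begin{proof}
By irreducibility $\sigma(L\cB H)\neq0$, so there is a homogeneous $v$ with $v^*v\in H$, $vv^*\in L$ and $\sigma(v)\neq0$. The map $\varphi_v$ settles the case $n=0$.

Now suppose that $C$ and a family $(\varphi_i)$ are given. It is enough to find a homogeneous $v$ with
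$$v^*v,\ vv^*\in C,\qquad v^2=0,\qquad\sigma(v)\neq0.$$
Indeed, the maps $\varphi_i$ and $\varphi_i\circ\varphi_v$ on $\Her(v^*v)$ then form a family that is twice as large. There are two cases.

{(i) $\sigma(CB_tC)\neq0$ for some $t\neq e$:} Choose $c\in B_t$ with $c^*c,cc^*\in C$ and $\|\sigma(c)\|>1$. Lemma \ref{kishimoto} gives $L'\subseteq\Her((c^*c-1)_+)$ with $\sigma(L')\neq0$ and $N(L',c,L')\leq1/2$. Choose positive contractions $f,g\in L'$ with $fg=g$ and $\|\sigma(g)\|=1$, and put $v=(1-f)cg$. Then $v^*v,vv^*\in C$ and $v^2=0$. Since $gc^*cg\geq g^2$, we have $\|\sigma(v)\|\geq\|\sigma(cg)\|-\|fcg\|\geq1/2$.

{(ii) $\sigma(CB_tC)=0$ for all $t\neq e$:} Then $\sigma(C\cB C)\subseteq\sigma(C)$, so $C$ acts irreducibly on $\fH_\sigma(C)$. This space has dimension at least two, because a representation cannot map a properly infinite element to an operator of rank one. Kadison's transitivity theorem gives a self-adjoint $h\in C$ with $\sigma(h_+)\neq0$ and $\sigma(h_-)\neq0$. Take $v=h_+zh_-$ with $z\in C$ chosen so that $\sigma(v)\neq0$.
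\end{proof}

For the rest of this section the action is residually aperiodic, $H$ has the general position property with constants $d$ and $\kappa$, and every positive element of $H$ is properly infinite in $\cB$. We set
$$\beta=\frac{\kappa^2}{200},\qquad\gamma=\frac{\beta\kappa}{4},\qquad\rho=\Big(1-\frac{\gamma^2}{256}\Big)^{1/2}<1.$$
The next lemma is the main step. What matters is that neither $\rho$ nor the neighbourhood $V$ depends on $D$.

\begin{lemma}\label{onestep}
Let $L\subseteq\langle H\rangle$ be a hereditary subalgebra, and let $\sigma_0(L)\neq0$. Then $\sigma_0$ has a neighbourhood $V$ in $\widehat\cB$ with the following property. If $c$ is a homogeneous contraction and $D$ is a hereditary subalgebra covering a compact set $K$, then there is a hereditary subalgebra $D'\subseteq D$ covering $K$ such that, for each $\sigma\in V$, some unit vector $\eta\in\fH_\sigma(L)$ satisfies
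$$\|P_\sigma(D')\sigma(c)\eta\|<\rho.$$
\end{lemma}

\begin{proof}
{(i) The neighbourhood:} We have $\sigma_0(H)\neq0$ by (S2). Lemma \ref{copies} gives $C\subseteq H$ with $\sigma_0(C)\neq0$ and transports $\varphi_0,\dots,\varphi_d$ from $C$ into $L$ with orthogonal ranges. Take $a\in C_+$ with $\|\sigma_0(a)\|>1$. Functional calculus on $a$ gives positive contractions $f',f,g\in C$ with $f'f=f$ and $fg=g$, such that $\|\sigma(g)\|=1$ whenever $\|\sigma(a)\|>1$. By (S1),
$$V=\{\sigma:\|\sigma(g)\|=1\}$$
is a compact neighbourhood of $\sigma_0$. Define linear maps $m_i\colon\widetilde\cA\to C$ by
$$m_i(z)=\varphi_i^{-1}\big(\varphi_i(f')\,z\,\varphi_i(f')\big),\qquad 0\leq i\leq d.$$
Writing $Q_\sigma=P_\sigma(L)$, we have $\|\sigma(m_i(z))\|\leq\|Q_\sigma\sigma(z)Q_\sigma\|$.

{(ii) The perturbation:} Let $c$, $D$ and $K$ be given. By (S3) there is a positive contraction $p\in D$ with $\|\sigma(p)\|=1$ on $K$. Put $h=c^*p^2c\in\cA$ and
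$$x_i=\beta^{-1}\big(m_i(h)-m_0(h)\big),\qquad1\leq i\leq d.$$
Choose $y_1,\dots,y_d\in\Her(f)$ as in Definition \ref{defgp}, and let $y=\sum_{i=1}^d\varphi_i(y_i)$. This is a self-adjoint contraction in $L$ with $m_0(y)=0$ and $m_i(y)=y_i$ for $i\geq1$. As $m_i(1)=m_0(1)$, we get
$$m_i(h+\beta y-\lambda)-m_0(h+\beta y-\lambda)=\beta(x_i+y_i),\qquad\lambda\in\RR.$$
It follows that
\begin{equation}\label{nonscalar}
\|Q_\sigma\,\sigma(h+\beta y-\lambda)\,Q_\sigma\|\geq\beta\kappa/2,\qquad\sigma\in V,\ \lambda\in\RR.
\end{equation}
Now define
$$k=p(1+\beta\,cyc^*)p\in D_+,\qquad M_\sigma=\max\{\|\sigma(k)\|,\,1-\beta\}.$$
Then $1-\beta\leq M_\sigma\leq1+\beta$. Since $k\geq(1-\beta)p^2$, we have $M_\sigma=\|\sigma(k)\|$ for $\sigma\in K$.

{(iii) A vector away from the top of the spectrum:} We claim that for each $\sigma\in V$ there is a unit vector $\eta\in\fH_\sigma(L)$ with
\begin{equation}\label{below}
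\langle kc\eta,c\eta\rangle<M_\sigma-\gamma.
\end{equation}
Suppose not. Then $\|Q_\sigma\,\sigma(c^*kc-M_\sigma)\,Q_\sigma\|\leq\gamma$. With $r=c^*pc$ we have $h\leq r\leq1$ and $c^*kc=h+\beta ryr$. Hence every unit vector $\eta\in\fH_\sigma(L)$ satisfies $\langle h\eta,\eta\rangle\geq M_\sigma-\gamma-\beta\geq1-3\beta$, and so
$$\|(1-r)\eta\|^2\leq\langle(1-r)\eta,\eta\rangle\leq3\beta.$$
Thus $\|Q_\sigma\,\sigma(ryr-y)\,Q_\sigma\|\leq2\sqrt{3\beta}<\kappa/4$. We conclude that
$$\|Q_\sigma\,\sigma(h+\beta y-M_\sigma)\,Q_\sigma\|<\gamma+\beta\kappa/4=\beta\kappa/2,$$
which contradicts \eqref{nonscalar}.

{(iv) Approximating $\sigma\mapsto M_\sigma$ from inside $\widetilde\cA$:} Put $\delta=\gamma/4$ and choose $n$ with $n\delta\geq2\beta$. For $1\leq j\leq n$ let
$$\cJ_j=\big\langle\big(k-(1-\beta+j\delta)\big)_+\big\rangle.$$
Let $u=(u_1,\dots,u_n)$ run through the directed set of tuples with $u_j\in(\cJ_j)_+$ and $\|u_j\|<1$, and put
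$$k_u=(1-\beta)1+\delta\sum_{j=1}^nu_j.$$
By (S2), $\sigma(\cJ_j)\neq0$ exactly when $1-\beta+j\delta<M_\sigma$. Hence, for every $\sigma\in\widehat\cB$, the net $\sigma(k_u)$ increases strongly to a scalar $M'_\sigma\in[M_\sigma-\delta,M_\sigma]$. In particular $\sigma(k_u)\leq M_\sigma$ and $\|\sigma(k_u-k)\|\leq2$. Consider
$$s_u=2(1-c^*c)+c^*(k_u-k)c-\gamma/2.$$
If $\eta$ is a unit vector satisfying \eqref{below}, then, since $M'_\sigma\leq2$,
$$\lim_u\langle s_u\eta,\eta\rangle\geq M'_\sigma-\langle kc\eta,c\eta\rangle-\gamma/2>\gamma-\delta-\gamma/2>0.$$
So the open sets $O(L,s_u)$, which increase with $u$, cover $V$. By compactness we can fix $u$ with $V\subseteq O(L,s_u)$.

{(v) The subalgebra $D'$:} Let $\sigma\in K$. As $k\in D$ and $\|\sigma(k)\|=M_\sigma>0$, there is a unit vector $\xi\in\fH_\sigma(D)$ with $\langle k\xi,\xi\rangle>M_\sigma-\gamma/8$. Hence $K\subseteq O(D,k-k_u+\gamma/8)$. Lemma \ref{positive} gives $D'\subseteq D$ covering $K$ such that
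$$\langle(k_u-k)\xi,\xi\rangle\leq\frac\gamma8\|\xi\|^2,\qquad\sigma\in\widehat\cB,\ \xi\in\fH_\sigma(D').$$
Let $\sigma\in V$, and choose a unit vector $\eta\in\fH_\sigma(L)$ with $\langle s_u\eta,\eta\rangle>0$. Put $\zeta=c\eta$, $\xi=P_\sigma(D')\zeta$ and $\tau=1-\|\xi\|^2$. Both $1-\|\zeta\|^2$ and $\|\zeta-\xi\|^2$ are at most $\tau$. Therefore
$$\frac\gamma2<2(1-\|\zeta\|^2)+\langle(k_u-k)\zeta,\zeta\rangle\leq2\tau+\frac\gamma8+4\sqrt\tau\leq\frac\gamma8+6\sqrt\tau.$$
So $\sqrt\tau>\gamma/16$, that is, $\|\xi\|<\rho$.
\end{proof}

\begin{theorem}\label{separation}
Let $L_1,L_2\subseteq\langle H\rangle$ be hereditary subalgebras covering compact sets $K_1$ and $K_2$, respectively. For every homogeneous $c$ and every $\eps>0$ there are hereditary subalgebras $L_i'\subseteq L_i$ covering $K_i$, $i=1,2$, such that $N(L_1',c,L_2')\leq\eps$.
\end{theorem}

\begin{proof}
{(i) It is enough to obtain $N(L_1',c,L_2')\leq\rho$ when $\|c\|\leq1$:} In general, let $\mu=N(L_1,c,L_2)$, which we may assume to be positive. Choose $f_i,g_i\in L_i$ for $K_i$ as in (S3). The special case, applied to the homogeneous contraction $\mu^{-1}f_1cf_2$ and the subalgebras $\Her(g_i)$, gives $L_i'\subseteq\Her(g_i)$ covering $K_i$. Since $f_i$ acts as a unit on $L_i'$, we get $N(L_1',c,L_2')\leq\rho\mu$. Now iterate.

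{(ii) Shrinking $L_1$:} Let $\|c\|\leq1$. Cover $K_2$ by finitely many neighbourhoods $V_1,\dots,V_m$ obtained from Lemma \ref{onestep} with $L=L_2$. Apply the lemma for each of them in turn, to get $L_1\supseteq D_1\supseteq\dots\supseteq D_m$, all covering $K_1$. The estimate obtained on $V_j$ persists when $D_j$ is made smaller. So for every $\sigma\in K_2$ there is a unit vector $\eta\in\fH_\sigma(L_2)$ with $\|P_\sigma(D_m)\sigma(c)\eta\|<\rho$. Choose $f,g\in D_m$ for $K_1$ as in (S3), and put $L_1'=\Her(g)$.

{(iii) Shrinking $L_2$:} By (ii), $K_2\subseteq O(L_2,\rho^2-c^*f^2c)$. Lemma \ref{positive} gives $L_2'\subseteq L_2$ covering $K_2$ with $\|\sigma(fc)P_\sigma(L_2')\|\leq\rho$ for all $\sigma$. As $f$ acts as a unit on $L_1'$, we have $N(L_1',c,L_2')\leq\rho$.
\end{proof}

\section{Pure infiniteness of partial crossed products}\label{sec4}

We first prove a local form of the main result.

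\begin{proposition}\label{local}
Let $(\cA,G,\alpha)$ be an exact and residually aperiodic partial dynamical system. Let $H$ be a hereditary subalgebra with the general position property whose positive elements are properly infinite in $\cB$. Then $\Ideal[H]$ is purely infinite.
\end{proposition}

\begin{proof}
Fix a positive $b\in\Ideal[H]$ and $\eps>0$, and put $b_0=E(b)\in\langle H\rangle$. By \eqref{inideal} there is $\delta>0$ with
\begin{equation}\label{cut}
(b-\eps)_+\in\Ideal[(b_0-5\delta)_+].
\end{equation}
Let
$$K=\{\sigma:\|\sigma(b_0)\|\geq5\delta\},\qquad L=\Her((b_0-4\delta)_+).$$
Then $K$ is compact, $L\subseteq\langle H\rangle$, and $L$ covers $K$. If $K$ is empty, then $(b-\eps)_+=0$ and the inequality \eqref{goal} below is trivial, so assume that it is not. Choose a finite set $F\subseteq G\setminus\{e\}$ and elements $c_t\in B_t$ such that $c=\sum_{t\in F}c_t$ satisfies $\|b-b_0-c\|<\delta/2$.

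{(i) Local choices:} Let $\sigma\in K$. By Lemma \ref{copies} with $n=0$, there is a hereditary subalgebra of $L$, not annihilated by $\sigma$, which is the image under a transport of a hereditary subalgebra of $H$. Its positive elements are properly infinite. Applying Lemma \ref{kishimoto} once for each $t\in F$, we shrink it to a hereditary subalgebra $L_\sigma$ with $\sigma(L_\sigma)\neq0$ and $N(L_\sigma,c,L_\sigma)\leq\delta$. Choose $g_\sigma\in L_\sigma$ with $\|\sigma(g_\sigma)\|>1$. Finitely many of the open sets $\{\pi:\|\pi(g_\sigma)\|>1\}$ cover $K$.

We thus obtain hereditary subalgebras $L_1,\dots,L_n\subseteq L$ and compact sets $K_j=\{\pi:\|\pi(g_j)\|\geq1\}$ with $K\subseteq\bigcup_jK_j$, such that $L_j$ covers $K_j$, all positive elements of $L_j$ are properly infinite, and $N(L_j,c,L_j)\leq\delta$.

{(ii) Separation:} Let $w\in\cA$ be a function of $b_0$ that acts as a unit on $L$. Apply Theorem \ref{separation} to each ordered pair $i\neq j$ and each of the homogeneous elements $w$, $b_0$ and $c_t$, $t\in F$. After these finitely many steps the $L_j$ retain the properties in (i), and in addition
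$$N(L_i,w,L_j)\leq1/n,\qquad N(L_i,b_0+c,L_j)\leq\delta/n,\qquad i\neq j.$$

{(iii) Comparison:} By (S3) there are positive contractions $x_j\in L_j$ with $\|\sigma(x_j)\|=1$ on $K_j$. Let $R$ be the row $(x_1,\dots,x_n)$. Since $\|x_ix_j\|\leq1/n$ for $i\neq j$, we have $\|R\|^2\leq2$, and so $\|R^*(b-b_0-c)R\|<\delta$. The off-diagonal part of the matrix $R^*(b_0+c)R$ has norm less than $\delta$, and $\|x_jcx_j\|\leq\delta$ for each $j$. Hence
$$\Big\|R^*bR-\bigoplus_{j=1}^nx_jb_0x_j\Big\|<3\delta.$$
Put $a_j=(x_jb_0x_j-3\delta)_+\in L_j$ and $a=a_1\oplus\dots\oplus a_n$. Then $a$ is properly infinite, and $a\precsim R^*bR\precsim b$ by (C1).

Since $x_j\in L$, we have $x_jb_0x_j\geq4\delta x_j^2$, so $\sigma(a_j)\neq0$ for $\sigma\in K_j$. An irreducible representation that annihilates all the $a_j$ therefore lies outside $K$ and annihilates $(b_0-5\delta)_+$. By \eqref{cut}, $(b-\eps)_+\in\Ideal[a_1,\dots,a_n]$. Now (C2) gives
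\begin{equation}\label{goal}
(b-\eps)_+\oplus(b-\eps)_+\precsim b.
\end{equation}
Letting $\eps\to0$ shows that $b$ is properly infinite in $\cB$, and hence in the ideal $\Ideal[H]$.
\end{proof}

\begin{theorem}\label{main}
Let $(\cA,G,\alpha)$ be an exact and residually aperiodic partial dynamical system. Suppose that for every invariant ideal $\cI\neq\cA$ the quotient $\cA/\cI$ contains a nonzero hereditary subalgebra $H_\cI$ with the general position property for the induced action. For instance, $H_\cI$ may have finite nuclear dimension, be $\cZ$-stable, or have topological dimension zero. Then the following statements are equivalent.
\begin{enumerate}[(i)]
\item Every positive element of $\cA$ is properly infinite in $\cA\rG$.
\item The \cst-algebra $\cA\rG$ is purely infinite.
\item For every invariant ideal $\cI\neq\cA$, every positive element of $H_\cI$ is properly infinite in $(\cA/\cI)\rG$.
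\end{enumerate}
\end{theorem}

\begin{proof}
The implication (ii)$\Rightarrow$(i) is part of (C3), and (i)$\Rightarrow$(iii) holds because proper infiniteness passes to quotients.

Assume (iii), and consider the invariant ideals $\cI$ for which every positive element of $\cI\rG$ is properly infinite. The zero ideal is one of them. So is the closure $\cI$ of the union of any chain of them: for $b\in(\cI\rG)_+$, each $(b-\eps)_+$ lies in the crossed product of a member of the chain, so that \eqref{goal} holds. By Zorn's lemma there is a maximal such $\cI$.

Suppose that $\cI\neq\cA$. By exactness $\cB/(\cI\rG)=(\cA/\cI)\rG$, and by Proposition \ref{local} the ideal of this quotient generated by $H_\cI$ is purely infinite. Its preimage in $\cB$ is $\cI'\rG$, where $\cI'\supsetneq\cI$ is the preimage of $\langle H_\cI\rangle$ in $\cA$. By (C3), $\cI'\rG$ is purely infinite. This contradicts maximality.
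\end{proof}

By the comments after Proposition \ref{classes}, the hypothesis of Theorem \ref{main} holds with $H_\cI=\cA/\cI$ if $\cA$ has the ideal property, or if the invariant ideals are finite in number or separated by projections. So we recover the equivalence of the first two conditions of \cite[Theorem 4.2]{GS}. The third condition there concerns infinite projections and has no analogue in our setting; see Example \ref{free}. Finite nuclear dimension and $\cZ$-stability pass to quotients as well, which gives the following.

\begin{corollary}\label{cor}
Let $(\cA,G,\alpha)$ be an exact and residually aperiodic partial dynamical system, where $\cA$ has finite nuclear dimension or is $\cZ$-stable. Then $\cA\rG$ is purely infinite if and only if every positive element of $\cA$ is properly infinite in $\cA\rG$.
\end{corollary}

\begin{remark}
The preprint \cite[Theorem 1.1]{OA} shows that every purely infinite \cst-algebra is strongly purely infinite. Combined with Theorem \ref{main}, it shows that (i) is also equivalent to strong pure infiniteness of $\cA\rG$. None of our proofs depends on that result.
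\end{remark}

We turn to abelian coefficient algebras, where proper infiniteness can be checked geometrically. The following condition is due to Ma \cite{Ma}.

\begin{definition}
A partial action $(\theta_t\colon X_{t^{-1}}\to X_t)_{t\in G}$ on a locally compact Hausdorff space $X$ has {\em paradoxical comparison} if, for every open $U\subseteq X$ and compact $K\subseteq U$, there are elements $t_1,\dots,t_{n+m}\in G$ and open sets $V_i\subseteq X_{t_i^{-1}}$ such that
$$K\subseteq\bigcup_{i=1}^nV_i,\qquad K\subseteq\bigcup_{i=n+1}^{n+m}V_i,$$
and the sets $\theta_{t_i}(V_i)$, $1\leq i\leq n+m$, are pairwise disjoint subsets of $U$.
\end{definition}

If $X$ is totally disconnected and its compact open subsets are paradoxical, as in \cite[Theorem 4.4]{GS}, then the action has paradoxical comparison: insert a compact open set between $K$ and $U$.

\begin{theorem}\label{abelian}
Let $(\czero(X),G,\alpha)$ be an exact and residually topologically free partial dynamical system. Suppose that $X$ is totally disconnected, or that $X$ is second countable and a countable union of closed sets of finite covering dimension. Then $\czero(X)\rG$ is purely infinite if and only if every positive function in $\czero(X)$ is properly infinite in it. This is the case if the action has paradoxical comparison.
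\end{theorem}

\begin{proof}
{(i) The hypothesis of Theorem \ref{main}:} In the first case $\czero(X)$ has the ideal property. In the second case, let $Y\subseteq X$ be closed, invariant and nonempty. By Baire's theorem $Y$ has a nonempty relatively open subset $W$ of finite dimension. The ideal $\czero(W)$ of $\czero(Y)$ has finite nuclear dimension \cite[Proposition 2.4]{WZ2}.

{(ii) Proper infiniteness:} This is the usual computation, cf.\ \cite{GS, Ma}. Let $f\in\czero(X)_+$ and $\eps>0$. Take $V_i$ and $t_i$ for $U=\{f>0\}$ and $K=\{f\geq\eps\}$. Choose positive functions $h_i$, compactly supported in $V_i$, such that both $\sum_{i\leq n}h_i$ and $\sum_{i>n}h_i$ equal $1$ on $K$. Put
$$s_1=\sum_{i\leq n}\alpha_{t_i}(h_i^{1/2})\delta_{t_i},\qquad s_2=\sum_{i>n}\alpha_{t_i}(h_i^{1/2})\delta_{t_i}.$$
The functions $\alpha_{t_i}(h_i^{1/2})$ have disjoint supports inside $U$. Hence $s_1^*s_1=\sum_{i\leq n}h_i$, $s_2^*s_2=\sum_{i>n}h_i$, $s_1^*s_2=0$ and $s_1s_1^*+s_2s_2^*\in\overline{f\cB f}$. Therefore
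$$(f-\eps)_+\oplus(f-\eps)_+\precsim s_1^*s_1\oplus s_2^*s_2\sim s_1s_1^*+s_2s_2^*\precsim f,$$
and $f$ is properly infinite.
\end{proof}

\section{Examples}\label{sec5}

\begin{example}[Boundary actions of free groups]\label{free}
This example indicates which ideal lattices occur. Let $\FF_n$, $2\leq n<\infty$, act on a second countable, finite-dimensional, locally compact Hausdorff space $Y$, and assume that the kernel $\Gamma$ of the action is nontrivial. Consider the diagonal action on $X=\partial\FF_n\times Y$. It is exact because $\FF_n$ is an exact group.

Let $P\subsetneq\partial\FF_n$ be clopen and let $P'\subseteq\partial\FF_n$ be open and nonempty. Some element of $\Gamma$ maps $P$ into $P'$. To see this, recall that a nontrivial element of $\Gamma$ has conjugates whose two fixed points lie in any prescribed nonempty open set. Choose such a conjugate $t_1$ with fixed points outside $P$, and another one $t_2$ with fixed points in $P'$ and different from those of $t_1$. Then $t_2^{l}t_1^{m}P\subseteq P'$ for suitable large $m$ and $l$.

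In particular $\Gamma$ acts minimally on $\partial\FF_n$, so the closed invariant subsets of $X$ are the sets $\partial\FF_n\times Z$ with $Z\subseteq Y$ closed and invariant. A nontrivial element of $\FF_n$ fixes only two boundary points, so the action is residually topologically free. Given a compact $K$ inside an open $U$, cover $K$ by finitely many open boxes $P_j\times W_j\subseteq U$ with $P_j$ a nonempty proper clopen set. Choose nonempty open sets $P_j',P_j''\subseteq P_j$, all pairwise disjoint, and use $\Gamma$ to move $P_j$ into each of them. This proves paradoxical comparison.

By Theorem \ref{abelian}, $\czero(X)\rtimes_r\FF_n$ is purely infinite. By \cite[Corollary 3.5]{GS}, its ideals correspond to the invariant open subsets of $Y$. For the trivial action on $Y=\RR$ it has no nonzero projection.
\end{example}

\begin{example}[Coefficient algebras of type I]
Let $\cA$ be separable and of type I, and assume that the locally closed Hausdorff subsets of its spectrum are finite-dimensional, with no uniform bound required. Every nonzero quotient of $\cA$ contains a nonzero abelian hereditary subalgebra. The spectrum of this subalgebra is homeomorphic to such a subset, so its nuclear dimension is finite. Hence Theorem \ref{main} applies to every exact and residually aperiodic partial action on $\cA$.
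\end{example}

\begin{remark}
We do not know whether conditions (i) and (ii) of Theorem \ref{main} are equivalent for all coefficient algebras. The general position property is a genuine restriction. For example, let the trivial group act on the Hilbert cube. Every nonempty open set contains a copy of $[-1,1]^d$, for each $d$. If $g=1$ on this copy and $-x_1,\dots,-x_d$ restrict to its coordinates, then by Brouwer's theorem the functions $x_i+y_i$ have a common zero on it, for all real contractions $y_i$. Dranishnikov's open map without two disjoint multivalued sections \cite{Dra} shows that the separation of open sets can itself fail in infinite dimension. Neither observation gives a counterexample to the criterion.
\end{remark}

\appendix
\section{}\label{app}

We prove Proposition \ref{classes}. Throughout, $f,g\in H$ are positive contractions with $fg=g$.

\subsection{Finite nuclear dimension}
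Let $H$ have nuclear dimension $n$. We verify Definition \ref{defgp} with $d=n+1$ and $\kappa=1/2$, for self-adjoint elements $x_0,\dots,x_n\in H$. The first step is a multiplicative domain estimate of the kind used in \cite{KW, RT}.

Put $\tau=1/(2n+2)$, and choose $\nu\in(0,1/2)$ so small that
\begin{equation}\label{nu}
\sqrt\nu\,(3+\|x_k\|)/\tau\leq1/2,\qquad0\leq k\leq n.
\end{equation}
The unitisation $\widetilde H$ also has nuclear dimension $n$ \cite[Remark 2.11]{WZ2}. So there are finite-dimensional \cst-algebras $F_0,\dots,F_n$, completely positive contractions $\psi_k\colon\widetilde H\to F_k$ and contractive order zero maps $\phi_k\colon F_k\to\widetilde H$ such that $\Phi=\sum_k\phi_k\psi_k$ satisfies
$$\|\Phi(w)-w\|<\nu,\qquad w\in\{1,g\}\cup\{x_k,x_k^2:0\leq k\leq n\}.$$
Passing to a corner, we may assume that $u_k=\psi_k(1)$ is invertible in $F_k$. By \cite{WZ1} we have $\phi_k=h_k\pi_k(\cdot)$, where $h_k=\phi_k(1)$ and $\pi_k\colon F_k\to\widetilde H^{**}$ is a $^*$-homomorphism whose range commutes with $h_k$. Moreover $\chi(h_k)\pi_k(F_k)\subseteq\widetilde H$ for every $\chi\in\czero((0,1])$.

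{(i) An approximate intertwining:} For $x\in\{x_0,\dots,x_n\}$ put
$$T_l(x)=xh_l^{1/2}\pi_l(u_l^{1/2})-h_l^{1/2}\pi_l\big(\psi_l(x)u_l^{-1/2}\big).$$
The Schwarz inequality gives $\psi_l(x)u_l^{-1}\psi_l(x)\leq\psi_l(x^2)$. Hence
$$\sum_{l=0}^nT_l(x)T_l(x)^*\leq x\Phi(1)x-x\Phi(x)-\Phi(x)x+\Phi(x^2),$$
and so $\|T_l(x)\|\leq\sqrt\nu\,(1+\|x\|)$.

{(ii) Compression to a matrix algebra:} Define projections
$$p_k=1_{[\tau,1]}(\psi_k(g))\in F_k,\qquad q_k=1_{[\tau,1]}(h_k)\pi_k(p_k)\in\widetilde H^{**}.$$
Since $\tau p_k\leq\psi_k(g)\leq u_k$, the element
$$S_k=h_k^{-1/2}1_{[\tau,1]}(h_k)\,\pi_k(u_k^{-1/2}p_k)$$
has norm at most $1/\tau$. A direct computation gives
$$q_kT_k(x_k)S_k=q_kx_kq_k-q_k\pi_k\big(p_k\psi_k(x_k)u_k^{-1}p_k\big).$$
Let $b_k\in p_kF_kp_k$ be the real part of $p_k\psi_k(x_k)u_k^{-1}p_k$. Taking real parts in the last identity, we get
\begin{equation}\label{compress}
\|q_kx_kq_k-q_k\pi_k(b_k)\|\leq\sqrt\nu\,(1+\|x_k\|)/\tau.
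\end{equation}
Also $\tau^2q_k\leq\phi_k\psi_k(g)\leq\Phi(g)$ and $(1-f)g=0$, so that
\begin{equation}\label{inside}
\|(1-f)q_k\|\leq\sqrt\nu/\tau.
\end{equation}

{(iii) The perturbation:} Let $z_k$ be the self-adjoint unitary of $p_kF_kp_k$ which equals $1$ on the nonnegative spectral subspace of $b_k$ and $-1$ on the negative one. Then $|b_k+z_k|\geq p_k$. With $\chi(t)=\min\{1,t/\tau\}$, put
$$y_k=f\,\chi(h_k)\pi_k(z_k)\,f.$$
This is a self-adjoint contraction in $\Her(f)$. By \eqref{nu}, \eqref{compress} and \eqref{inside},
$$\|q_k(x_k+y_k)q_k-q_k\pi_k(b_k+z_k)\|\leq1/2.$$
Suppose that $\|\sigma(g)\|=1$, and extend $\sigma|_H$ to a normal unital representation of $\widetilde H^{**}$. As $\|\sigma(\Phi(g))\|>1/2$, some $k$ satisfies $\|\sigma(h_k\pi_k(\psi_k(g)))\|>\tau$. The two factors are commuting positive contractions, so $\sigma(q_k)\neq0$. Then $\|\sigma(q_k\pi_k(b_k+z_k))\|\geq1$, and therefore $\|\sigma(x_k+y_k)\|\geq1/2$. \qed

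\subsection{$\cZ$-stability}
We take $d=1$ and $\kappa=1/2$. Let $x\in H$ be self-adjoint. Since $\cZ\cong\cZ^{\otimes\infty}$ \cite{JS}, we can write $H=H'\otimes\cZ$ in such a way that $x$ and $f$ lie within $1/10$ of $x'\otimes1$ and $f'\otimes1$, for some self-adjoint $x'\in H'$ and some positive contraction $f'\in H'$. Choose a self-adjoint contraction $z\in\cZ$ whose spectrum contains $\pm1$, and put $y=f(1\otimes z)f\in\Her(f)$.

Suppose that $\|\sigma(g)\|=1$, so that $\|\sigma(f)\|=1$. As $\cZ$ is simple and nuclear, $H\cap\ker\sigma=I\otimes\cZ$ for an ideal $I$ of $H'$, and $\sigma(H)\cong(H'/I)\otimes\cZ$. Hence
$$\|\sigma(x'\otimes1+f'^2\otimes z)\|\geq\max_\pm\|x'\pm f'^2+I\|\geq\|f'+I\|^2\geq\frac{81}{100}.$$
It follows that $\|\sigma(x+y)\|\geq81/100-3/10>1/2$. \qed

\subsection{Compact invariant ideals}
We take $d=1$ and $\kappa=1/8$. Let $x\in H$ be self-adjoint, and put $x'=fxf$. Finite sums of compact invariant ideals are compact, so by (c) there is a compact invariant ideal $\cJ$ with
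$$(|x'|-1/2)_+\in\cJ\subseteq\langle(|x'|-1/4)_+\rangle.$$
If $\sigma(\cJ)\neq0$, then $\|\sigma(x')\|>1/4$, and by (S2) there is a contraction $c\in\cJ$ with $\|\sigma(x'c)\|>1/4$. So the elements $(|x'c|-1/4)_+$, for contractions $c\in\cJ$, generate $\cJ$ as an invariant ideal. By compactness finitely many of them do, say those given by $c_1,\dots,c_m$.

Since $(fc_i)(fc_i)^*\in\cJ\cap\Her(f)$, there is a positive contraction $u\in\cJ\cap\Her(f)$ with $\|(1-u)fc_i\|\leq1/8$ for all $i$. Let $\omega(t)=\max\{-1/2,\min\{t,1/2\}\}$ and
$$y=(1-u)\big(\tfrac12g-\omega(x')\big)(1-u).$$
This is a self-adjoint contraction in $\Her(f)$. Suppose that $\|\sigma(g)\|=1$. If $\sigma(\cJ)=0$, then $\sigma(u)=0$ and $\sigma(\omega(x'))=\sigma(x')$. So $\sigma(g(x+y)g)=\frac12\sigma(g^3)$, which has norm $1/2$. If $\sigma(\cJ)\neq0$, then $\|\sigma(x'c_i)\|>1/4$ for some $i$, and
$$\|\sigma(x+y)\|\geq\|\sigma(f(x+y)fc_i)\|\geq\|\sigma(x'c_i)\|-\|(1-u)fc_i\|>1/8.$$
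This completes the proof of Proposition \ref{classes}. \qed

\end{document}
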